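\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\vskip 0.15in}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
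\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal Weights for Equations with Spatial Noise]{Optimal Weights for Stochastic Equations Driven by Purely Spatial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35R60, 60H40}
\keywords{Stochastic Ellipticity, Weighted Spaces, Wick Product, Wiener Chaos}

\begin{abstract}
Lototsky and Rozovskii gave a sufficient condition for a bilinear equation with spatial Gaussian noise to be solvable in a weighted Wiener chaos space. We give a necessary and sufficient one: a family of deterministic equations, indexed by a complex ellipsoid, must be well posed. The criterion covers random data with no change of weights, extends to general weights, and yields the exact rate of convergence to the stationary solution. Its only hypothesis is that the series defining the noise term converges in operator norm. We show that this hypothesis cannot be dropped for abstract equations, and we remove it for second-order SPDEs with symmetric measurable coefficients. For first-order noise we find the exact time up to which the weights need no factorial.
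\end{abstract}
\maketitle

\section{Introduction}

Let $\xi_k$, $k\ge1$, be independent standard Gaussian random variables, and let $\diamond$ denote the Wick product. A bilinear SPDE with time-independent Gaussian noise can be written as
\begin{equation}\label{evol}
\dot u=\bA u+f+\sum_{k\ge1}\bM_ku\diamond\xi_k,\quad 0<t\le T,\qquad u(0)=u_0,
\end{equation}
or, in the stationary case, as
\begin{equation}\label{stat}
\bA u+\sum_{k\ge1}\bM_ku\diamond\xi_k=f.
\end{equation}
Here $\bA,\bM_k:V\to V'$ are bounded operators in a normal triple $(V,H,V')$. With spatial white noise $\dot W(x)=\sum_kh_k(x)\xi_k$, the model cases are:

1. the Poisson and heat equations for the operator $\nabla\cdot\big((a+\sigma\dot W)\diamond\nabla u\big)$;

2. the heat equation with a random drift and potential, $(\tau\cdot\nabla u+\nu u)\diamond\dot W$.

The solution is a formal series $u=\sum_\alpha u_\alpha\xi_\alpha$ in the Cameron--Martin basis, and it usually has infinite variance. Its size is measured by the weights $r_\alpha$ for which $\sum_\alpha r_\alpha^2\|u_\alpha\|^2<\infty$. The main result of Lototsky and Rozovskii \cite[Theorems 3.11 and 4.5]{LR} is that, for non-random data, one can take
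\begin{equation}\label{weights}
r_\alpha=\frac{q^\alpha}{\sqrt{|\alpha|!}},\qquad q^\alpha=\prod_kq_k^{\alpha_k},
\end{equation}
provided that
\begin{equation}\label{LRcond}
\sum_kq_k^2C_k^2<1.
\end{equation}
The number $C_k$ is the norm of $(\partial_t-\bA)^{-1}\bM_k$ or of $\bA^{-1}\bM_k$.

Later work treats random data, with a change of weights \cite{LRu}, coefficients of higher stochastic order \cite{LRW}, and semigroup generators in Kondratiev spaces \cite{LPSZ}. V\aa ge \cite{Vage} had earlier used coercivity in Kondratiev spaces. Condition (iii) below suggests a comparison with parametric elliptic PDEs. There, holomorphy on polydiscs was used in \cite{CDS}, and sums of norms were replaced by pointwise sums in \cite{BCM}; these results correspond to the smaller spaces with weights $q^\alpha/\sqrt{\alpha!}$. All these works give sufficient conditions. We know of no earlier description of the sequences $q$ for which the weights \eqref{weights} suit a given equation of the general form \eqref{evol} or \eqref{stat}. Much more is known for a white noise potential; see \cite{Hu,QRV}.

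Assume that the series $\sum_kq_k^2\bM_k^*\bM_k$ converges in operator norm. This is so if the sum in \eqref{LRcond} is merely finite. Under the standing assumption of \cite{LR} that $\sum_k\|\bM_kv\|_{V'}^2\le C\|v\|_V^2$, it is so whenever $q_k\to0$. We prove (Theorems \ref{th:evol} and \ref{th:stat}) that the following are equivalent:

\textbf{(i)} \textit{For all non-random data, the solution belongs to the space with weights \eqref{weights}.}

\textbf{(ii)} \textit{The same is true for all random data from the spaces with these weights.}

\textbf{(iii)} \textit{The deterministic equation with the operator $\bA+\sum_kz_k\bM_k$ is well posed for all complex $z_k$ with $\sum_k|z_k|^2/q_k^2\le1$.}

The equivalence of (ii) and (iii) extends, with a suitable set in place of the ellipsoid, to all weights for which Wick multiplication by each $\xi_k$ is bounded. It also gives the exact rate of convergence to the stationary solution (Theorem \ref{th:conv}). In \cite[Theorem 4.8]{LR}, convergence is proved for $\bM_k$ bounded on $H$, with weights that depend on the solution and with no rate.

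One would like (i) and (iii) to be equivalent with no assumption at all. For abstract equations this is false (Theorem \ref{th:counter}). For the equations in case 1, with symmetric measurable $a$ and $\sigma$, it is true, and the criterion becomes an explicit stochastic ellipticity condition (Theorem \ref{th:second}). In case 2 the factorial in \eqref{weights} is unnecessary up to a critical time, which we compute (Theorem \ref{th:first}). In \cite[Example 3.7]{LR} this time was found for constant coefficients and a single random variable.

For finitely many $\xi_k$, the criterion is close to the classical theory of power series; the issue is infinite-dimensional noise. The weights \eqref{weights} define a copy of the Drury--Arveson space \cite{Arv}, whose norm is then not controlled by the supremum over any ball. We borrow the Banach algebra argument of Bochner and Phillips \cite{BP} and Datko's stability argument \cite{Datko}. Related invertibility results are known for inductive limits of weighted spaces \cite{AS} and for pencils in finitely many non-commuting variables \cite{SS}.

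Section \ref{sec2} proves the criterion for an abstract equation. Sections \ref{sec3} and \ref{sec4} apply it to \eqref{evol} and \eqref{stat}, and Section \ref{sec5} treats differential operators. Two lemmas needed there are in the Appendix.

\section{Weighted Wiener Chaos and Wick Multiplication}\label{sec2}

Hilbert spaces are separable and complex; real spaces are complexified. The spectral radius is denoted by $\rho$. Multi-indices $\alpha,\beta,\gamma$ have finitely many non-zero entries, and $\varepsilon_k$ is the $k$th unit multi-index.

Given positive weights $\cR=(r_\alpha)$, let $\cR L_2(X)$ be the Hilbert space of formal series $g=\sum_\alpha g_\alpha\xi_\alpha$, $g_\alpha\in X$, with
$\|g\|^2=\sum_\alpha r_\alpha^2\|g_\alpha\|_X^2<\infty$. We regard $X$ as the subspace of non-random elements. The commuting operators $W_kg=g\diamond\xi_k$ satisfy
$W^\alpha\xi_\beta=\sqrt{(\alpha+\beta)!/\beta!}\;\xi_{\alpha+\beta}$, so that
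\[
m_\alpha:=\|W^\alpha\|=\sup_\beta\frac{r_{\alpha+\beta}}{r_\beta}\sqrt{\frac{(\alpha+\beta)!}{\beta!}}.
\]

\begin{definition}
The weights $\cR$ are \textbf{admissible} if all $m_\alpha$ are finite. In this case,
\[
D_\cR=\{z\in\mathbb C^{\mathbb N}:\ |z^\alpha|\le m_\alpha\ \text{for all }\alpha\}.
\]
\end{definition}

\begin{example}
Denote the weights \eqref{weights} by $\cR_q$. Since $\binom{\alpha+\beta}{\alpha}\le\binom{|\alpha+\beta|}{|\alpha|}$, we have $m_\alpha^2=q^{2\alpha}\alpha!/|\alpha|!$. The set $D_\cR$ is
\[
D_q=\{z:|z|_q\le1\},\qquad |z|_q^2=\sum_k|z_k|^2/q_k^2.
\]
Indeed, the multinomial formula gives
\begin{equation}\label{multinom}
\sum_{|\alpha|=n}|z^\alpha|^2/m_\alpha^2=|z|_q^{2n},
\end{equation}
so $D_q\subset D_\cR$. For $z\in D_\cR$ it gives $(\sum_{k\le N}|z_k|^2/q_k^2)^n\le(n+1)^N$ for all $n,N$, so $z\in D_q$.

For the weights $q^\alpha/\sqrt{\alpha!}$, which include those of Kondratiev's spaces $(\mathcal S)_{-1,\ell}$, we have $m_\alpha=q^\alpha$, and $D_\cR$ is the polydisc $|z_k|\le q_k$.
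\end{example}

If $P_\alpha:X\to Y$ are bounded operators, then $P=\sum_\alpha P_\alpha W^\alpha$ acts on formal series, because each coefficient of $Pg$ is a finite sum. The \emph{symbol} of $P$ is $P(z)=\sum_\alpha P_\alpha z^\alpha$. We call $P$ \emph{homogeneous} of degree $n$ if $P_\alpha=0$ for $|\alpha|\ne n$.

The next result is special to the weights $\cR_q$. It expresses the familiar fact that symmetrization of tensors is a contraction (cf.\ \cite{Arv}).

\begin{proposition}\label{pr:hom}
Let $\cR=\cR_q$ and let $P$ be homogeneous of degree $n$. Then
\begin{equation}\label{hom}
\|Pg\|^2\le\sum_\beta r_\beta^2\|Pg_\beta\|^2,\quad\text{where }\ \|Px\|^2=\sum_{|\alpha|=n}m_\alpha^2\|P_\alpha x\|_Y^2\ \text{ for }x\in X.
\end{equation}
Consequently:
\begin{enumerate}
\item $P$ has the same norm as its restriction $P|_X$;
\item if $P|_X$ is compact, then $\sum_\alpha P_\alpha W^\alpha$ converges in operator norm;
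\item if $P$ is bounded and $z\in D_q$, then the series $P(z)$ converges in operator norm and $\|P(z)\|\le\|P\|$. The symbol of a product of such operators is the product of the symbols.
\end{enumerate}
\end{proposition}

\pf We have $(Pg)_\gamma=\sum_{\alpha+\beta=\gamma}\binom\gamma\alpha^{1/2}\sqrt{\alpha!}\,P_\alpha g_\beta$ and $\sum_{|\alpha|=n}\binom\gamma\alpha=\binom{|\gamma|}n$. By the Cauchy--Schwarz inequality,
\[
r_\gamma^2\|(Pg)_\gamma\|_Y^2\le\frac{q^{2\gamma}}{|\gamma|!}\binom{|\gamma|}n\sum_{\alpha+\beta=\gamma}\alpha!\,\|P_\alpha g_\beta\|_Y^2=\sum_{\alpha+\beta=\gamma}r_\beta^2m_\alpha^2\|P_\alpha g_\beta\|_Y^2.
\]
Summation over $\gamma$ gives \eqref{hom} and (1). The projections on increasing finite sets of multi-indices converge strongly to the identity. Composed with a compact operator they converge in norm, so (2) follows from (1). The convergence and the bound in (3) follow from \eqref{multinom} and the Cauchy--Schwarz inequality. The product rule is clear for finitely supported $z$, and extends to $D_q$ by truncation. \epf

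For admissible $\cR$, let $\fA$ be the closure of the set of finite sums $\sum P_\alpha W^\alpha$, with bounded $P_\alpha:X\to X$, in the operator norm on $\cR L_2(X)$. It is a Banach algebra with a unit, and each $W_k$ is in its center. The proof of invertibility below follows \cite{BP}.

\begin{proposition}\label{pr:wiener}
For every $z\in D_\cR$, the map $P\mapsto P(z)$ extends to a contractive homomorphism on $\fA$. An element $P$ is invertible in $\fA$ if and only if $P(z)$ is invertible for every $z\in D_\cR$.
\end{proposition}

\pf Let $p$ be a scalar polynomial of degree $n$ in $N$ variables. Applying $p(W)$ to each $\xi_\beta$, we see that $|p_\alpha|m_\alpha\le\|p(W)\|$. Hence $|p(z)|\le(n+1)^N\|p(W)\|$ on $D_\cR$. Replace $p$ by $p^j$, take the $j$th root, and let $j\to\infty$ to get $|p(z)|\le\|p(W)\|$. For a finite sum $P$, apply this to $p=(P(\cdot)x,y)_X$ with unit vectors $x,y$. We obtain $\|P(z)\|\le\|P\|$, which proves the first statement and the necessity.

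Suppose that $P$ has no left inverse. Then $P$ lies in a maximal left ideal $\mathfrak l$. This ideal is closed, and the Banach space $E=\fA/\mathfrak l$ is a simple $\fA$-module. Let $z_k$ be a point in the spectrum of $W_k$ acting on $E$. The kernel and the range of $W_k-z_k$ are submodules, and this operator is not bijective, so it vanishes on $E$.

Thus $W^\alpha$ acts on $E$ as $z^\alpha$, which implies $z\in D_\cR$. By continuity, $P$ acts on $E$ in the same way as the constant operator $P(z)\in\fA$. Therefore $P(z)$ annihilates the non-zero class $I+\mathfrak l$ and is not invertible. Right inverses are treated in the same way, using right ideals. \epf

Now let $\bL:X\to Y$ be an isomorphism, let $\bN_k:X\to Y$ be bounded, and consider
\begin{equation}\label{abs}
\bL u+\sum_k\bN_ku\diamond\xi_k=f.
\end{equation}
As in \cite{LR}, the solution is the unique formal series that satisfies the propagator
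$\bL u_\alpha+\sum_k\sqrt{\alpha_k}\,\bN_ku_{\alpha-\varepsilon_k}=f_\alpha$. In other words,
\begin{equation}\label{neumann}
u=\sum_{n\ge0}\mB^n\bL^{-1}f,\qquad\mB=\sum_k\bB_kW_k,\quad\bB_k=-\bL^{-1}\bN_k.
\end{equation}
We write $\bN(z)=\sum_kz_k\bN_k$, and likewise for other sequences of operators.

\begin{theorem}\label{th:abs}
For admissible weights $\cR$, consider the following statements:
\begin{enumerate}
\item[(a)] $u\in\cR L_2(X)$ for every non-random $f\in Y$;
\item[(b)] $u\in\cR L_2(X)$ for every $f\in\cR L_2(Y)$;
\item[(c)] $\mB$ is bounded on $\cR L_2(X)$ and $\rho(\mB)<1$;
\item[(d)] $\bL+\bN(z)$ is an isomorphism for every $z\in D_\cR$.
\end{enumerate}
Then:
\begin{enumerate}
\item Statements (b) and (c) are equivalent, and they imply that $f\mapsto u$ is an isomorphism.
\item If $\cR=\cR_q$, then (a) and (b) are equivalent. They imply that, for some $\delta>0$, $\bL+\bN(z)$ is an isomorphism whenever $|z|_q\le1+\delta$.
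\item If $\sum_k\bN_kW_k$ converges in operator norm, then (b) and (d) are equivalent, and
\begin{equation}\label{radius}
\rho(\mB)=\max_{z\in D_\cR}\rho(\bB(z)).
\end{equation}
\end{enumerate}
\end{theorem}

\pf By \eqref{neumann}, (c) implies (b) and the isomorphism property, and clearly (b) implies (a). Next, as in \cite{Datko}, (c) follows from the inequality
\begin{equation}\label{datko}
[g]^2:=\sum_{n\ge0}\|\mB^ng\|^2\le C\|g\|^2,\qquad g\in\cR L_2(X).
\end{equation}
Indeed, $[\,\cdot\,]$ is then an equivalent norm, and $[\mB g]^2=[g]^2-\|g\|^2\le(1-C^{-1})[g]^2$.

(1) Under (b), the operator $\mathbb G=\sum_n\mB^n$ is bounded by the closed graph theorem. Define unitary operators by $\Gamma_\theta\xi_\alpha=e^{i|\alpha|\theta}\xi_\alpha$. Then $\Gamma_\theta\mathbb G\Gamma_{-\theta}g=\sum_ne^{in\theta}\mB^ng$ as formal series. Parseval's identity in $\theta$, applied to each coefficient, gives \eqref{datko} with $C=\|\mathbb G\|^2$.

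(2) For $x\in X$, the series $\mB^nx$, $n\ge0$, involve disjoint sets of multi-indices. So (a) and the closed graph theorem give $\sum_n\|\mB^nx\|^2\le C\|x\|_X^2$. Apply \eqref{hom} to $P=\mB^n$ and sum over $n$ to get \eqref{datko}. By Proposition \ref{pr:hom}(3), we then have $\rho(\bB(z))\le\rho(\mB)<1$ on $D_q$. Any $\delta$ with $(1+\delta)\rho(\mB)<1$ will do.

(3) Now $\mB\in\fA$. If (c) holds, then $I-\mB$ is invertible in $\fA$, and (d) follows. If (d) holds, then $I-\mB$ is invertible by Proposition \ref{pr:wiener}, and (b) follows from the uniqueness of the formal solution.

Apply this equivalence to $t\bN_k$, $t>0$, and note that $\zeta D_\cR\subset D_\cR$ for $|\zeta|\le1$. We find that $t\rho(\mB)<1$ if and only if $t\rho(\bB(z))<1$ for all $z\in D_\cR$. This is \eqref{radius}. \epf

\section{Evolution Equations}\label{sec3}

\subsection{The setting}

Let $V\subset H\subset V'$ be a normal triple: the embeddings are dense and continuous, and $V'$ is dual to $V$ with respect to the inner product of $H$. Put
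\[
\cV=L_2((0,T);V),\quad\cV'=L_2((0,T);V'),\quad\cW=\{v\in\cV:\dot v\in\cV'\}.
\]
Then $\cW\subset C([0,T];H)$; see \cite{LM}. We use the assumption of \cite{LR} in the following form.

(A): \textit{The map $v\mapsto(v(0),\dot v-\bA v)$ is an isomorphism of $\cW$ onto $H\times\cV'$.}

Shifting and concatenating solutions shows that (A) does not depend on $T<\infty$. By Lions' theorem \cite{LM}, it holds if $\bA$ is coercive, that is, $\mathrm{Re}\langle\bA v,v\rangle+c\|v\|_V^2\le C\|v\|_H^2$ with $c>0$. If $C=0$, it also holds with $T=\infty$.

The spaces $\mV=\cR L_2(V)$, $\mH=\cR L_2(H)$, $\mV'=\cR L_2(V')$ again form a normal triple. We set $\mM=\sum_k\bM_kW_k$ and $\mA=\bA+\mM$. The assumption on the noise is

(M): \textit{The weights are admissible, and the series $\mM$ converges in the norm of operators from $\mV$ to $\mV'$.}

By Proposition \ref{pr:hom}, for $\cR=\cR_q$ this means that
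\begin{equation}\label{tail}
\lim_{N\to\infty}\ \sup_{\|v\|_V\le1}\ \sum_{k>N}q_k^2\|\bM_kv\|_{V'}^2=0.
\end{equation}

\begin{definition}
Equation \eqref{evol} is \textbf{well posed in} $\cR$ if $u\in\cR L_2(\cV)$ for all $u_0\in\mH$ and $f\in\cR L_2(\cV')$. Equation \eqref{stat} is well posed in $\cR$ if $u\in\mV$ for all $f\in\mV'$.
\end{definition}

\subsection{A criterion for well-posedness}

The following example shows that the numbers $C_k$ do not determine the weights, and that real $z$ do not suffice.

\begin{example}
Consider the system $u_t=u_{xx}+Ju_{xx}\diamond\xi$ on $\mathbb R$, where $J$ is a real $2\times2$ matrix of norm one. The number $C_1$ does not depend on $J$. The Fourier transform of the $n$th coefficient is $(n!)^{-1/2}(-ty^2J)^ne^{-ty^2}\hat u_0(y)$. If $J^2=0$, every $q$ is suitable. If $J$ is the rotation by $\pi/2$, exactly the values $q<1$ are suitable, because
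\[
\int_0^\infty\frac{s^{2n}}{(n!)^2}\,e^{-2s}ds\sim\frac1{2\sqrt{\pi n}}.
\]
In this case $(I+zJ)\partial_x^2$ is coercive for all real $z$ and degenerates at $z=i$.
\end{example}

\begin{theorem}\label{th:evol}
Assume (A).
\begin{enumerate}
\item Under (M), equation \eqref{evol} is well posed in $\cR$ if and only if $\bA+\bM(z)$ satisfies (A) for every $z\in D_\cR$.
\item With or without (M), equation \eqref{evol} is well posed in $\cR_q$ if and only if $u\in\cR_qL_2(\cV)$ for all non-random $u_0$ and $f$. If so, then $\mM$ is bounded and, for some $\delta>0$, $\bA+\bM(z)$ satisfies (A) whenever $|z|_q\le1+\delta$.
\end{enumerate}
In both cases, well-posedness implies that $\mA$ satisfies (A) in $(\mV,\mH,\mV')$. In particular,
\[
\sup_{t\le T}\|u(t)\|_{\mH}+\|u\|_{\cR L_2(\cV)}\le C\big(\|u_0\|_{\mH}+\|f\|_{\cR L_2(\cV')}\big).
\]
\end{theorem}

\pf Equation \eqref{evol} is \eqref{abs} with
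\begin{equation}\label{parab}
X=\cW,\quad Y=H\times\cV',\quad\bL v=(v(0),\dot v-\bA v),\quad\bN_kv=(0,-\bM_kv).
\end{equation}
If $\mM$ is bounded, the equation shows that a solution from $\cR L_2(\cV)$ belongs to $\cR L_2(\cW)$. All statements then follow from Theorem \ref{th:abs}.

It remains to show that $\mM$ is bounded if $u\in\cR_qL_2(\cV)$ for all non-random data. Take $u_0=v\in V$ and $f=-\bA v$. Then $u_{(0)}(t)\equiv v$ and
$t\,\bM_kv=u_{\varepsilon_k}(t)-\int_0^t\bA u_{\varepsilon_k}(s)\,ds$, so that
\begin{equation}\label{first}
\|\bM_kv\|_{V'}\le C\|u_{\varepsilon_k}\|_{\cV}.
\end{equation}
By the closed graph theorem, $\sum_kq_k^2\|u_{\varepsilon_k}\|_\cV^2\le C\|v\|_V^2$. Hence $\mM$ is bounded by Proposition \ref{pr:hom}(1). \epf

Inequality \eqref{first} also shows that $\|\bM_k\|\le C\,C_k$. So \eqref{LRcond} implies \eqref{tail}.

\begin{remark}\label{rm:any}
Data from spaces with arbitrary weights $\bar r_\alpha$ are covered as well. Put
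\[
r_\alpha=\min_{\beta\le\alpha}\bar r_\beta\,q^{\alpha-\beta}\sqrt{\beta!/\alpha!}.
\]
Then $r_\alpha\le\bar r_\alpha$ and $m_\alpha\le q^\alpha$. If $\sum_kq_k\|\bM_k\|$ is small, then (M) holds, $\|\mB\|<1$, and the equation is well posed in $\cR$. Unlike the weights in \cite[Theorem 3.10]{LR}, these do not depend on the solution.
\end{remark}

\section{Stationary Equations}\label{sec4}

\subsection{The criterion and its limits}

\begin{theorem}\label{th:stat}
Assume that $\bA:V\to V'$ is an isomorphism.
\begin{enumerate}
\item Under (M), equation \eqref{stat} is well posed in $\cR$ if and only if $\bA+\bM(z)$ is an isomorphism for every $z\in D_\cR$.
\item With or without (M), equation \eqref{stat} is well posed in $\cR_q$ if and only if $u\in\cR_qL_2(V)$ for all non-random $f$.
\item Under \eqref{tail}, the solutions with non-random $f$ satisfy
\[
\lim_{n\to\infty}\ \sup_{\|f\|_{V'}\le1}\Big(\sum_{|\alpha|=n}\frac{q^{2\alpha}}{n!}\|u_\alpha\|_V^2\Big)^{1/(2n)}=\max_{|z|_q\le1}\rho\big(\bA^{-1}\bM(z)\big).
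\]
\end{enumerate}
\end{theorem}

\pf Apply Theorem \ref{th:abs} with $\bL=\bA$ and $\bN_k=\bM_k$. By Proposition \ref{pr:hom}(1), the limit in (3) is $\lim_n\|\mB^n\bA^{-1}\|^{1/n}=\rho(\mB)$. \epf

Boundedness of $\mM$ is necessary for well-posedness, so it is natural to ask whether it can replace (M). It cannot, even if the deterministic equation is tested on arbitrarily large balls.

\begin{theorem}\label{th:counter}
There is an equation \eqref{stat} with $V=H=V'$, $\bA=I$, and commuting operators $\bM_k$ satisfying $\sum_k\|\bM_kv\|^2\le\|v\|^2$, such that:
\begin{enumerate}
\item $\bA+\bM(z)$ is invertible for all $z\in\ell_2$, and the inverse is bounded on bounded sets;
\item for $q_k\equiv1$ and some non-random $f$, the solution is not in $\cR_qL_2(V)$.
\end{enumerate}
\end{theorem}

\pf Let $H=\bigoplus_{n\ge1}H_n$, where $H_n$ has an orthonormal basis $e_\beta$ indexed by $\beta=(\beta_1,\dots,\beta_{n^2})$ with $|\beta|\le n$. Put $\bM_k=-\bB_k$, where on $H_n$
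\[
\bB_ke_\beta=\Big(\frac{\beta_k+1}{|\beta|+n^2}\Big)^{1/2}e_{\beta+\varepsilon_k}\quad\text{if }k\le n^2\text{ and }|\beta|<n,
\]
and $\bB_ke_\beta=0$ otherwise. These operators commute. On $H_n$, the sum $\sum_k\bB_k^*\bB_k$ is the projection on the span of $\{e_\beta:|\beta|<n\}$.

The sum $\sum_k\bB_k\bB_k^*$ is diagonal on $H_n$, with non-zero entries $|\beta|/(|\beta|-1+n^2)\le1/n$. Hence $\|\bB(z)\|\le\|z\|_{\ell_2}/\sqrt n$ on $H_n$. Since $\bB(z)^j$ vanishes on $H_n$ for $n<j$, we get $\|\bB(z)^j\|\le\|z\|_{\ell_2}^j\,j^{-j/2}$ on $H$. The Neumann series gives (1).

On the other hand, for $e_0\in H_n$, commutativity gives
\[
\|\mB^ne_0\|^2=\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|\bB^\alpha e_0\|^2=\sum_{k_1,\dots,k_n}\|\bB_{k_1}\cdots\bB_{k_n}e_0\|^2=1.
\]
Thus $\rho(\mB)\ge1$, and (2) follows from Theorem \ref{th:abs}. \epf

\subsection{The rate of convergence to the stationary solution}

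An operator $\bA$ satisfying (A) defines a strongly continuous semigroup $\Phi_t$ on $H$. Let
$\omega(\bA)=\lim_{t\to\infty}t^{-1}\ln\|\Phi_t\|$ be its growth bound.

\begin{lemma}\label{lm:half}
Assume (A). Then $\omega(\bA)<0$ if and only if (A) holds with $T=\infty$. In this case $\bA:V\to V'$ is an isomorphism. Moreover, if $\dot U=\bA U+F$ and $F_j:=\|F\|_{L_2((j,j+1);V')}\to0$, then $\|U(t)\|_H\to0$ as $t\to\infty$.
\end{lemma}

\pf If (A) holds with $T=\infty$, then every orbit of $\Phi_t$ is in $L_2((0,\infty);H)$. By Datko's theorem \cite{Datko}, this implies $\omega(\bA)<0$.

Conversely, let $\omega(\bA)<-\delta<0$. By (A), $\|U(j+1)-\Phi_1U(j)\|_H\le CF_j$. Iterating and using (A) once more, we get
\[
\sup_{[j,j+1]}\|U\|_H+\|U\|_{L_2((j,j+1);V)}\le Ce^{-\delta j}\|U(0)\|_H+C\sum_{i\le j}e^{-\delta(j-i)}F_i.
\]
This proves the last statement and, by Young's inequality, (A) with $T=\infty$.

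For a constant $F\in V'$, the affine maps $U(0)\mapsto U(t)$ commute and are strict contractions for large $t$. They have a unique common fixed point $v$, which is the unique solution in $V$ of $\bA v+F=0$. \epf

\begin{theorem}\label{th:conv}
Assume (A) and (M), and let \eqref{evol} be well posed in $\cR$. Then
\begin{equation}\label{growth}
\omega(\mA)=\max_{z\in D_\cR}\omega\big(\bA+\bM(z)\big).
\end{equation}
If this number is negative and $f^*\in\mV'$, then the equation $\mA u^*+f^*=0$ has a unique solution $u^*\in\mV$, and, for every $u_0\in\mH$,
\[
\lim_{t\to\infty}\int_t^{t+1}\|f(s)-f^*\|_{\mV'}^2ds=0\quad\text{implies}\quad\lim_{t\to\infty}\|u(t)-u^*\|_{\mH}=0.
\]
For $f\equiv f^*$, the estimate $\|u(t)-u^*\|_\mH\le Ce^{\lambda t}\|u_0-u^*\|_\mH$, $u_0\in\mH$, holds for every $\lambda>\omega(\mA)$ and for no $\lambda<\omega(\mA)$.
\end{theorem}

\pf By Theorem \ref{th:evol}, all operators in \eqref{growth} satisfy (A). It is enough to show, for every real $\lambda$, that $\omega(\mA)<\lambda$ if and only if $\omega(\bA+\bM(z))<\lambda$ for all $z\in D_\cR$.

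Each of these conditions implies $\omega(\bA)<\lambda$: consider the coefficient $u_{(0)}$, or take $z=0$. By Lemma \ref{lm:half}, we may therefore use \eqref{parab} with $T=\infty$ and with $\bA-\lambda$ in place of $\bA$. By the same lemma, the two conditions become statements (b) and (d) of Theorem \ref{th:abs}. This proves \eqref{growth}. The rest follows from Lemma \ref{lm:half}, applied to $\mA$ and $U=u-u^*$, and from the definition of $\omega$. \epf

If $\omega(\bA)<0$, then $\omega(\mA)<0$ for the weights of Remark \ref{rm:any} with small $\sum_kq_k\|\bM_k\|$. Thus convergence holds for arbitrary bounded $\bM_k:V\to V'$.

\section{Parabolic and Elliptic SPDEs}\label{sec5}

Let $G\subset\mathbb R^d$ be a bounded domain, $V=H_0^1(G)$, $H=L_2(G)$, and
\[
\bA v=\nabla\cdot(a\nabla v)+b\cdot\nabla v+cv,\qquad
\bM_kv=\nabla\cdot(\sigma^k\nabla v)+\tau^k\cdot\nabla v+\nu^kv.
\]
We fix a positive sequence $q$ and assume the following.
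\begin{enumerate}
\item[\textbf{D1}] Each coefficient is real, bounded, and measurable. The matrices $a$ and $\sigma^k$ are symmetric, and $a$ is uniformly positive definite.
\item[\textbf{D2}] The function $\sum_kq_k^2(|\tau^k|^2+|\nu^k|^2)$ is bounded.
\end{enumerate}
Condition (M) is not assumed. Without lower-order noise there is no restriction on $q$.

\subsection{Noise of the full second order}

Define
\[
\Theta=\esssup_{x\in G}\ \sup_{y\in\mathbb R^d\setminus\{0\}}\frac{\big(\sum_kq_k^2(\sigma^k(x)y\cdot y)^2\big)^{1/2}}{a(x)y\cdot y}\in[0,\infty].
\]

\begin{theorem}\label{th:second}
Assume \textbf{D1} and \textbf{D2}.
\begin{enumerate}
\item Equation \eqref{evol} is well posed in $\cR_q$ if and only if $\Theta<1$.
\item Let $\bA$ be invertible. Equation \eqref{stat} is well posed in $\cR_q$ if and only if $\Theta<1$ and $\bA+\bM(z)$ is injective on $V$ for every $z\in D_q$.
\item Suppose that $b,c,\tau^k,\nu^k$ all vanish. Then \eqref{stat} is well posed in $\cR_q$ if and only if $\Theta<1$, and in this case $\omega(\mA)<0$.
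\end{enumerate}
Whenever well-posedness fails, it fails for some non-random data.
\end{theorem}

\pf The last statement is contained in Theorems \ref{th:evol} and \ref{th:stat}.

\emph{Step 1: necessity.} Let either equation be well posed. By Theorems \ref{th:abs}(2) and \ref{th:evol}(2), the corresponding deterministic problem for $\bA+\bM(z)$ is well posed when $|z|_q\le1+\delta$. This gives the injectivity in (2). For such $z$ it also gives
\begin{equation}\label{apriori}
\|v\|_V\le C\big(\|(\bA+\bM(z))v\|_{V'}+\|v\|_H\big),\qquad v\in V;
\end{equation}
in the parabolic case, apply (A) to a function constant in time.

Suppose that $\Theta\ge1$. Then there are a common Lebesgue point $x_0$ of $a$ and all $\sigma^k$, a vector $y\ne0$, and an integer $N$ such that
\[
(1+\delta)^2\sum_{k\le N}q_k^2(\sigma^k(x_0)y\cdot y)^2>(a(x_0)y\cdot y)^2.
\]
Take $z_k$ proportional to $q_k^2\,\sigma^k(x_0)y\cdot y$ for $k\le N$, and zero for $k>N$. We can choose the factor so that $|z|_q<1+\delta$ and the matrix $a_0=a(x_0)+\sum_kz_k\sigma^k(x_0)$ satisfies $a_0y\cdot y=0$.

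In \eqref{apriori}, put $v(x)=\epsilon^{1-d/2}\varphi((x-x_0)/\epsilon)$ with $\varphi\in C_0^\infty(\mathbb R^d)$, and let $\epsilon\to0$. Then $\|\nabla v\|_{L_2}=\|\nabla\varphi\|_{L_2}$, and $v\to0$ weakly in $V$ and strongly in $H$. The lower-order terms are compact from $V$ to $V'$, so they vanish in the limit. Since $x_0$ is a Lebesgue point, the leading coefficient can be replaced by $a_0$. In terms of the Fourier transform, we obtain
\[
\int|\eta|^2|\hat\varphi(\eta)|^2d\eta\le C\int\frac{(a_0\eta\cdot\eta)^2}{|\eta|^2}|\hat\varphi(\eta)|^2d\eta.
\]
This extends to all $\varphi\in H^1(\mathbb R^d)$ and contradicts $a_0y\cdot y=0$.

\emph{Step 2: coercivity in high chaos orders.} Let $\Theta<1$. Mark the second-order parts of the operators with the superscript $0$, and write
\[
\mK=\mA-\mA^0=\bK+\sum_k\bK_kW_k.
\]
By polarization, $\sum_kq_k^2|\sigma^k|^2$ is bounded. By Proposition \ref{pr:hom}, the operators $\mA^0:\mV\to\mV'$ and $\mK:\mV\to\mH$ are bounded.

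Choose $n\ge1$ with $\Theta_n:=\Theta(1+d^2/(n+1))<1$. Let $v\in\mV$ satisfy $v_\alpha=0$ for $|\alpha|<n$. For almost every $x$, apply Lemma A.1 to the matrices $a^{-1/2}\sigma^ka^{-1/2}$ and to $g=a^{1/2}\nabla v(x)$. Integration over $G$ gives
\[
-\mathrm{Re}\langle\mA^0v,v\rangle\ge(1-\Theta_n)\|a^{1/2}\nabla v\|_{\mH}^2\ge c_0\|v\|_\mV^2,\qquad c_0>0.
\]
The series with no terms of order less than $n$ form a normal triple in which $\mA^0$ and $\mA$ act. We have shown that both operators are coercive in it.

Let $u$ solve \eqref{evol} with non-random data, and put $U_j=\sum_{|\alpha|=j}u_\alpha\xi_\alpha$. Each $U_j$ is in $\cR_qL_2(\cW)$, since $\mB$ is bounded. The remainder $u-\sum_{j<n}U_j$ is the formal solution with zero initial value and free term $\mM U_{n-1}$. By coercivity, it belongs to $\cR_qL_2(\cW)$. This proves (1).

For $\mA^0$ the same argument works with $T=\infty$ and, by the Lax--Milgram theorem, for the stationary equation. Together with Theorem \ref{th:abs} and Lemma \ref{lm:half}, this proves (3).

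\emph{Step 3: lower-order terms in the stationary equation.} The operators $\bK,\bK_k:V\to V'$ are compact. Take $p>\max(d,2)$ and $1/r=1/2+1/p$, so that $L_r(G)\subset V'$. Since $r<2$, the Minkowski and H\"older inequalities give
\[
\sum_{k>N}q_k^2\|\bK_kv\|_{V'}^2\le C\Big\|\sum_{k>N}q_k^2(|\tau^k|^2+|\nu^k|^2)\Big\|_{L_{p/2}}\|v\|_V^2.
\]
By \textbf{D2}, the $L_{p/2}$ norm tends to zero as $N\to\infty$. So $\mK|_V:V\to\mV'$ is compact.

By (3), we have $\rho(\mB^0)<1$. Therefore
\[
P:=(\mA^0)^{-1}\mK=\sum_{j\ge0}(\mB^0)^j(\bA^0)^{-1}\mK,
\]
with convergence in norm. Each term is a sum of two homogeneous operators with compact restrictions to $V$. By Proposition \ref{pr:hom}, $P\in\fA$ and
\[
P(z)=(\bA^0+\bM^0(z))^{-1}\Big(\bK+\sum_kz_k\bK_k\Big),\qquad z\in D_q.
\]
This operator is compact, so $I+P(z)$ is invertible whenever $\bA+\bM(z)$ is injective. If this is so for all $z\in D_q$, then $\mA=\mA^0(I+P)$ is an isomorphism by Proposition \ref{pr:wiener}. This proves (2). \epf

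\begin{example}
For the equation $\nabla\cdot((1+\dot W)\diamond\nabla u)=f$, the exact condition is
$\|\sum_kq_k^2h_k^2\|_{L_\infty}<1$, whereas \eqref{LRcond} reads $\sum_kq_k^2\|h_k\|_{L_\infty}^2<1$. Take the Haar basis on $(0,1)^d$, with $q_k=\epsilon2^{-js}$ at scale $2^{-j}$ and small $\epsilon$. Then \eqref{LRcond} requires $s>d$, while the exact range is $s>d/2$.
\end{example}

\subsection{Noise of the first order}

If all $\sigma^k$ vanish, then $\Theta=0$, and the factorial in \eqref{weights} is wasteful. Put
\[
\Lambda=\esssup_{x\in G}\ \sup_{y\in\mathbb R^d\setminus\{0\}}\frac{\sum_kq_k^2(\tau^k(x)\cdot y)^2}{a(x)y\cdot y}.
\]

\begin{theorem}\label{th:first}
Assume \textbf{D1} and \textbf{D2}, let $\sigma^k=0$ for all $k$, and let $r_\alpha=q^\alpha$.
\begin{enumerate}
\item If $\Lambda T<2$, then the solution of \eqref{evol} is in $\cR L_2(\cV)$ for all $u_0\in\cR L_2(H)$ and $f\in\cR L_2(\cV')$ of finite chaos order.
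\item If $\Lambda T>2$, then this fails for $f=0$ and some non-random $u_0\in H$.
\end{enumerate}
\end{theorem}

\pf (1) Choose $\Lambda<\Lambda_1<\Lambda_2<2/T$. Replacing $u$ by $e^{-Ct}u$ with large $C$, we may assume that $E(v)=-\mathrm{Re}\langle\bA v,v\rangle$ is equivalent to $\|v\|_V^2$ and that
\[
\sum_kq_k^2\|\bM_kv\|_H^2\le\Lambda_1E(v).
\]
Put $y_n=\sum_{|\alpha|=n}q^{2\alpha}\|u_\alpha\|_H^2$ and $e_n=\sum_{|\alpha|=n}q^{2\alpha}E(u_\alpha)$. By Theorem \ref{th:second}, $u\in\cR_qL_2(\cW)$. So $e_n$ is integrable, and the energy identity applies in each chaos order. If $n$ exceeds the order of the data, then $y_n(0)=0$, and \eqref{hom} with $P=\mM$ and $Y=H$ gives
\[
\dot y_n+2e_n\le2\sqrt{n\Lambda_1e_{n-1}y_n}.
\]
We now use a decreasing radius, as in the abstract Cauchy--Kovalevskaya theorem. Let $w(t)=(1-\Lambda_2(T-t)/2)^{-1}$. Then $w$ is bounded on $[0,T]$, $w\ge1$, and $\dot w=-\Lambda_2w^2/2$. Hence
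\[
\frac d{dt}(w^ny_n)+2w^ne_n\le-\frac{n\Lambda_2}2w^{n+1}y_n+2w^n\sqrt{n\Lambda_1e_{n-1}y_n}\le\frac{2\Lambda_1}{\Lambda_2}w^{n-1}e_{n-1}.
\]
The numbers $\int_0^Tw^ne_n\,dt$ therefore decay geometrically, which proves (1).

(2) Suppose the contrary. By the closed graph theorem, $\|u\|_{\cR L_2(\cV)}\le C\|u_0\|_H$. For finitely supported $z$, the series $U=\sum_\alpha u_\alpha z^\alpha/\sqrt{\alpha!}$ then converges absolutely in $\cV$, and
\[
\|U\|_\cV\le Ce^{|z|_q^2/2}\|u_0\|_H.
\]
By the propagator, $U$ solves $\dot U=(\bA+\bM(z))U$ with $U(0)=u_0$. This solution is unique by coercivity. If $\mu^2$, with $\mu\ge1$, is an eigenvalue of $\bA+\bM(z)$, we take the eigenfunction as $u_0$ and get
\begin{equation}\label{eig}
\mu^2T\le\tfrac12|z|_q^2+\ln\mu+C,
\end{equation}
with $C$ independent of $z$ and $\mu$.

For every $\tau\in\mathbb R^d$, we have $\max_y\tau\cdot y/(1+ay\cdot y)=\frac12(a^{-1}\tau\cdot\tau)^{1/2}$. Choose $s$ with $(2T)^{-1/2}<s<\sqrt\Lambda/2$. Using countable dense sets of parameters, we find $y\in\mathbb R^d$ and a real finitely supported $z$ with $|z|_q=1$ such that
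\[
\sum_kz_k\tau^k\cdot y>s(1+ay\cdot y)\quad\text{on a set of positive measure}.
\]
By Lemma A.2, the compact operator $\mu(\mu^2-\bA)^{-1}\bM(z)$ has an eigenvalue $\kappa_\mu$ with $\liminf_{\mu\to\infty}|\kappa_\mu|\ge s$. Then $\mu^2$ is an eigenvalue of $\bA+\bM(\mu z/\kappa_\mu)$. Letting $\mu\to\infty$ in \eqref{eig}, we get $T\le1/(2s^2)$, a contradiction. \epf

\begin{remark}
Part (1) allows the free term $f+g\diamond\dot W$ of \cite[Theorem 5.1]{LR}, and removes the factorial from the weights there. If \textbf{D2} holds with $q_k\equiv1$, then $2/\Lambda$ is the exact time up to which all solutions with non-random data are square integrable. The borderline case $\Lambda T=2$ is not decided here.
\end{remark}

\section*{Appendix}

\textsc{A G\aa rding inequality for the Wick product.}

\textbf{Lemma A.1.} \emph{Let $\sigma^k$ be real symmetric $d\times d$ matrices such that $\sum_kq_k^2(\sigma^ky\cdot y)^2\le\Theta^2|y|^4$ for all $y\in\mathbb R^d$. Put $\Sigma=\sum_k\sigma^kW_k$ and $\ell=d(d+1)/2$. If $g\in\cR_qL_2(\mathbb C^d)$ and $g_\alpha=0$ for $|\alpha|<n$, then}
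\[
|(\Sigma g,g)|\le\Theta\Big(1+\frac\ell{n+1}\Big)\|g\|^2.
\]

\pf Identify $g$ with the power series $\sum_\alpha g_\alpha q^\alpha z^\alpha/\sqrt{\alpha!}$. The monomials become orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$, and $\Sigma$ becomes multiplication by $\sigma(z)=\sum_kq_kz_k\sigma^k$. For $\zeta=y_1+iy_2\in\mathbb C^d$, symmetry gives $\sigma(z)\zeta\cdot\bar\zeta=\sigma(z)y_1\cdot y_1+\sigma(z)y_2\cdot y_2$. Hence, for $\|z\|_{\ell_2}\le1$,
\[
|\sigma(z)\zeta\cdot\bar\zeta|\le\Theta|\zeta|^2,\quad\text{and therefore}\quad\|\sigma(z)\|\le2\Theta.
\]

Since $\Sigma$ is bounded, we may assume that $g$ is a polynomial in $N>\ell$ variables. The terms of $\Sigma$ with $k>N$ then do not contribute. For a homogeneous polynomial $p$ of degree $j$,
\[
\|p\|^2=\binom{j+N-1}{N-1}\int|p|^2,
\]
where the integral is the average over the unit sphere of $\mathbb C^N$ \cite[Proposition 1.4.9]{Rudin}. In particular, the norm is invariant under rotations. The map $z\mapsto\sigma(z)$ has rank at most $\ell$, so we may assume that it depends only on $z'=(z_1,\dots,z_\ell)$.

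Write $z=(z',z'')$. The spaces of polynomials $p(z')(z'')^\gamma$, for different $\gamma$, are orthogonal and invariant under $\Sigma$. On each of them, replacing $(z'')^\gamma$ by $z_{\ell+1}^{|\gamma|}$ preserves degrees and multiplies all inner products by one constant. It is therefore enough to treat $N=\ell+1$.

Let $g_j$, $j\ge n$, be the homogeneous parts of $g$. Put $c_j=\binom{j+\ell}\ell$, $F=\sum_j\sqrt{c_j}\,g_j$, and $I_j=\int\sigma g_j\cdot\bar g_{j+1}$. Then
\[
(\Sigma g,g)=\sum_jc_{j+1}I_j,\qquad
\Big|\sum_j\sqrt{c_jc_{j+1}}\,I_j\Big|=\Big|\int\sigma F\cdot\bar F\Big|\le\Theta\|g\|^2.
\]
Since $c_{j+1}/c_j=1+\ell/(j+1)$, the two sums differ by at most
\[
2\Theta\sum_{j\ge n}\Big(\sqrt{c_{j+1}/c_j}-1\Big)\|g_j\|\,\|g_{j+1}\|\le\frac{\Theta\ell}{n+1}\|g\|^2.
\]
\epf

\textsc{A lower bound for a spectral radius.}

The operator in the next lemma is not normal, so approximate eigenfunctions alone do not locate its spectrum. We compare traces of powers instead, an idea used for matrices in \cite{GS}.

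\textbf{Lemma A.2.} \emph{Let $\bA$ satisfy \textbf{D1}, and let $\bM v=\tau\cdot\nabla v+\nu v$ with real bounded measurable coefficients. Suppose that, for some $s>0$ and $y\in\mathbb R^d$, the function $F=\tau\cdot y-s(1+ay\cdot y)$ is positive on a set of positive measure. Then, as operators on $V$,}
\[
\liminf_{\mu\to\infty}\rho\big(\mu(\mu^2-\bA)^{-1}\bM\big)\ge s.
\]

\pf Let $J=(\mu^2-\bA^0)^{-1/2}$ and $\bK=\bA-\bA^0$. The operators $\mu J$ and $\nabla J$ are bounded on $H$ uniformly in $\mu\ge1$, so $\|J\bK J\|=O(1/\mu)$. Through the isomorphism $J:H\to V$, the operator in the statement is similar to
\[
Q=(I-J\bK J)^{-1}\mu J\bM J.
\]

\emph{Step 1: $Q$ is close to a skew-adjoint operator.} Fix an integer $p>d$. Denote by $\|\cdot\|_p$ the Schatten norm, and put $[Z]=\mu^{-d/p}\|Z\|_p$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} states that $\|g(x)\phi(-i\nabla)\|_p\le C\|g\|_{L_p}\|\phi\|_{L_p}$ on $L_2(\mathbb R^d)$ for $2\le p<\infty$. Extend functions from $V$ by zero. Then $(\mu^2-\Delta)^{1/2}J:H\to L_2(\mathbb R^d)$ is uniformly bounded. Taking $\phi(\eta)=\mu(\mu^2+|\eta|^2)^{-1/2}$ and passing to adjoints, we get
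\[
[\mu Jg]\le C\|g\|_{L_p(G)}.
\]

Let $Q_0=\mu J\,\tau\cdot\nabla J$. It follows that $[Q_0]\le C\|\tau\|_{L_p}$ and $[Q-Q_0]=O(1/\mu)$. If $\tau\in C_0^\infty(G)$, then $Q_0+Q_0^*=-\mu J(\nabla\cdot\tau)J$, so $[Q_0+Q_0^*]\to0$. By approximation in $L_p$, this limit holds for every bounded $\tau$. Thus the self-adjoint operator $S=(Q_0-Q_0^*)/(2i)$ satisfies $[Q-iS]\to0$, while $\|Q\|$, $\|S\|$, $[Q]$, and $[S]$ stay bounded.

\emph{Step 2: $S$ has at least $c_1\mu^d$ eigenvalues above $s$.} For $v=Jw$, we have
\[
(Sw,w)-s\|w\|_H^2=\mathfrak b(v):=\int_G\big(\mu\,\mathrm{Im}(\bar v\,\tau\cdot\nabla v)-s\mu^2|v|^2-s\,a\nabla v\cdot\nabla\bar v\big)dx.
\]
Choose $\delta>0$ and a compact set $G_0\subset G$ of positive measure on which $F>2\delta$. For $x_0\in G_0$, let $v(x)=e^{i\mu y\cdot x}\chi(\mu(x-x_0))$, where $\chi\in C_0^\infty(\mathbb R^d)$ is real and $\|\chi\|_{L_2}=1$. For large $\mu$,
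\[
\mu^{d-2}\,\mathfrak b(v)\ge\int F(x_0+x/\mu)\chi^2(x)\,dx-s\|a\|_{L_\infty}\|\nabla\chi\|_{L_2}^2.
\]
Fix $\chi$ so that the last term is less than $\delta$. As $\mu\to\infty$, the integral tends to $F(x_0)$ for almost every $x_0$. So, for large $\mu$, we have $\mathfrak b(v)>0$ for all $x_0$ in a set of measure at least $|G_0|/2$.

A maximal $(C/\mu)$-separated subset of this set has at least $c_1\mu^d$ points, with $c_1>0$. If $C$ is large, the corresponding functions $v$ have disjoint supports, so $\mathfrak b$ is positive definite on their span. The claim follows from the min-max principle.

\emph{Step 3: comparison of traces.} Let $m>p$ be even. By Step 1 and H\"older's inequality for Schatten norms, $\tr Q^m=\tr(iS)^m+o(\mu^d)$. By Step 2, $|\tr(iS)^m|\ge c_1\mu^ds^m$. Let $\lambda_j$ be the eigenvalues of $Q$. Lidskii's theorem and Weyl's inequality \cite{Simon} give $\tr Q^m=\sum_j\lambda_j^m$ and $\sum_j|\lambda_j|^p\le\|Q\|_p^p\le C\mu^d$. Therefore
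\[
c_1s^m\le C\liminf_{\mu\to\infty}\rho(Q)^{m-p},
\]
with $c_1$ and $C$ independent of $m$. It remains to take the $m$th root and let $m\to\infty$. \epf

\end{document}
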